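\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dcm}{\mathbf{DCM}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Disjoint compatibility graphs of non-crossing matchings\\ of points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in general position in the plane, and let $\dcm_m(P)$ be the graph on the non-crossing straight-line matchings of $P$ with $m$ edges, in which two matchings are adjacent when they neither share an edge nor cross. For perfect matchings this graph can be disconnected: Aichholzer, Asinowski and Miltzow determined its components in convex position, and asked about general position. We show that it can be disconnected \emph{only} for perfect matchings. For every $P$ and every $1\le m<n/2$, the graph $\dcm_m(P)$ is connected and has diameter $O(m^4)$. In particular, one additional point, placed anywhere, connects all perfect matchings of $P$. Without additional points, any two perfect matchings are joined by $O(n^2)$ compatible steps, each of which keeps at most two edges.
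\end{abstract}

\section{Introduction}

\subsection{Basic definitions and main results}

Let $P$ be a set of $n$ points in the plane, no three of them collinear. By a \emph{matching} of $P$ we mean a set of pairwise disjoint segments with endpoints in $P$, except when we speak of a matching in an abstract graph. A point that is not an endpoint is \emph{exposed}. A matching is \emph{perfect} if it exposes no point, and \emph{almost perfect} if it exposes exactly one. Two matchings are \emph{compatible} if their union has no crossing, and \emph{disjoint compatible} if, in addition, they share no edge. The \emph{disjoint compatibility graph} $\dcm_m(P)$ has the matchings with $m$ edges as its vertices, and disjoint compatible matchings as its adjacent pairs. The words \emph{neighbor} and \emph{walk} refer to this graph.

A step in $\dcm_m(P)$ must replace all the edges at once, while the old edges are still in the way. Our main result says that such steps suffice as soon as a single point is left over.

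\begin{theorem}\label{thm:main}
Let $P$ be any set of $n$ points in general position, and let $1\le m<n/2$. Then $\dcm_m(P)$ is connected and not bipartite, and its diameter is $O(m^4)$.
\end{theorem}

The range of $m$ is best possible: for $n=2m\ge6$ points in convex position the graph is disconnected~\cite{aam}. The essential case is $n=2m+1$, and it has the following consequence.

\begin{corollary}
Let $|P|=2k$, and let $z$ be any further point such that $P\cup\{z\}$ is in general position. Then any two perfect matchings of $P$ are at distance $O(k^4)$ in $\dcm_k(P\cup\{z\})$.
\end{corollary}

If all the intermediate matchings have to be perfect, then disjointness can be kept up to two edges.

\begin{theorem}\label{thm:perfect}
Let $P$ be any set of $n$ points in general position, $n$ even. Any two perfect matchings of $P$ are joined by a sequence of $O(n^2)$ perfect matchings in which consecutive members are compatible and have at most two common edges.
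\end{theorem}

\subsection{Background and motivation}

Houle et al.~\cite{houle} proved that the perfect matchings of any point set are connected by compatible steps. Aichholzer et al.~\cite{compatible} showed that $O(\log n)$ steps suffice, and Aloupis et al.~\cite{aloupis} proved connectedness for bichromatic matchings. These results put no limit on the number of edges kept in a step.

With disjointness, even a single step is hard to find. A perfect matching with an odd number of edges may have no neighbor. It was conjectured in~\cite{compatible} that this never happens for an even number of edges. Ishaque, Souvaine and T\'oth~\cite{ist} proved the conjecture, and asked whether the graph is then connected. Aichholzer, Asinowski and Miltzow~\cite{aam} answered in the negative by describing all the components for points in convex position. They also stated that the graph of almost perfect matchings is connected, and outlined an argument that applies to convex position. Connectedness for general point sets is the first of their open problems. A variant in which both matchings are disjoint compatible with a common spanning tree was studied in~\cite{trees}, again in convex position. We know of no earlier connectedness theorem for disjoint compatibility on arbitrary point sets.

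At the opposite extreme are steps that replace only one edge. Aichholzer, Br\"otzner, Perz and Schnider~\cite{odd} proved that such \emph{flips} connect the almost perfect matchings of any point set. We use flips as a tool, but Theorem~\ref{thm:main} does not follow from their result: two matchings that differ by a flip need not have a common neighbor.

Our proofs rest on the convex subdivision constructed in~\cite{ist}. Building matchings cell by cell goes back to~\cite{compatible}, and the reduction of this task to a maximum matching problem is due to Cannon, Ishaque and T\'oth~\cite{cannon}. From~\cite{aam} we take the idea of letting four points oscillate while the rest is transformed, and of correcting parities by walks of odd length. The main new ingredient is a count of components (Lemma~\ref{lem:count}) that remains effective when the cells are cut by the edges of a second matching. It lets us work in one subdivision for many consecutive steps.

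\subsection{Outline of the paper}

Section~\ref{sec:basic} introduces cells, proves the counting lemma, and describes a set of four points, the \emph{cap}, that will be split off in our inductions. In Section~\ref{sec:turn} we turn the edge at a vertex of the convex hull in a prescribed direction, and deduce Theorem~\ref{thm:perfect}. In Section~\ref{sec:main} we turn such an edge while another hull vertex is kept in reserve, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:conc} discusses what remains open.

\section{Further definitions and basic results}\label{sec:basic}

We write $X+p$ and $X-p$ for adding and deleting one element. A \emph{side} of a point set is an edge of its convex hull. The ends of an edge of a matching are \emph{partners}.

\subsection{Cells and the dual graph}

The following is the main technical result of~\cite{ist}.

\begin{theorem}[Ishaque, Souvaine and T\'oth]\label{thm:ist}
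Let $M$ be a perfect matching of a set $Q$ in general position. The plane can be covered by finitely many closed convex \emph{cells} whose interiors are non-empty, pairwise disjoint, and disjoint from the edges of $M$, so that the following holds. For each $p\in Q$ one can choose two distinct cells containing $p$, and regard $p$ as an edge between them, in such a way that the resulting multigraph on the cells has two edge-disjoint spanning trees $T_1,T_2$.
\end{theorem}

This multigraph is the \emph{dual graph}. Below, $Q\subseteq P$, and all segments have their endpoints in $P$.

\begin{observation}\label{obs:cells}\mbox{}
\begin{enumerate}
\item Two segments do not cross if they lie in different cells, or if one lies in a cell and the other belongs to $M$.
\item A point of $Q$ or an edge of $M$ that lies in a cell lies on its boundary.
\item A segment lies in at most two cells, and if it lies in two, then it lies on the boundary of both. If $a\in Q$ and every cell that contains $a$ also contains $b\in P-a$, then $ab\in M$.
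\item If a cell $c$ contains $p\in Q$, then the dual graph can be chosen so that $c$ is an end of $p$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) Some line weakly separates the two segments. If they crossed, both would lie on this line. Statement~(2) is immediate.

(3) A cell that contains a segment contains a half-disc resting on it, so two such cells lie on opposite sides of its line. Under the assumption on $a$ and $b$, these two cells cover a neighborhood of $a$. The edge of $M$ at $a$ avoids their interiors, so it lies on the line $ab$.

(4) There is nothing to prove if $p$ is in neither tree. If $p\in T_i$, replace the end of $p$ that lies in the same component of $T_i-p$ as $c$ by $c$.
\end{proof}

\subsection{Assignments}

For points in convex position, the next lemma appears in~\cite{compatible}.

\begin{lemma}\label{lem:convex}
Let $X$ have even size, and let $F$ be a set of pairwise disjoint sides of $X$. Unless $X$ consists of the two ends of a member of $F$, it has a perfect matching that avoids $F$.
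\end{lemma}

\begin{proof}
The case $|X|\le2$ is trivial. Four points in convex position have two perfect matchings, and $F$ is contained in one of them. Four points in non-convex position have three edge-disjoint perfect matchings, and $|F|\le1$. If $|X|\ge6$, take a side that is not in $F$, and apply induction to the other points.
\end{proof}

An \emph{assignment} of a set $X\subseteq P$ sends each point of $X$ to a cell containing it, so that every cell receives an even number of points. A cell is \emph{bad} if it receives exactly the two ends of an edge of $M$. By Lemma~\ref{lem:convex} and Observation~\ref{obs:cells}, every assignment has a \emph{realization}: a perfect matching of $X$ in which partners are assigned to the same cell, and edges of $M$ occur only in bad cells. A realization is compatible with $M$.

\subsection{Counting components}

We shall find assignments from matchings in auxiliary graphs. By the Tutte--Berge formula~\cite{lp} and parity, a graph $H$ of even order has a perfect matching if $H-S$ has at most $|S|+1$ odd components for every vertex set $S$. A graph of odd order has a matching that misses only one vertex if $H-S$ always has at most $|S|+2$ odd components.

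Let $\cC$ be a set of cells on which the dual graph induces two edge-disjoint spanning trees $T_1,T_2$. Usually $\cC$ consists of all the cells. Let $H$ be a graph whose vertices are points lying in cells of $\cC$. A vertex is \emph{listed} in all the cells of $\cC$ that contain it, unless we \emph{confine} it to one of them. Fix $S\subseteq V(H)$, and call the vertices of $H-S$ \emph{remaining}.

Suppose that in each cell $c$ the remaining points listed there are divided into \emph{groups} and \emph{loose points}, so that each group lies in one component of $H-S$. Put
\[
\cost(c)=2\cdot(\text{number of groups in }c)+(\text{number of loose points in }c)-2 .
\]
A remaining point is \emph{bare} if it belongs to no group in any cell. An edge of $T_1\cup T_2$ is \emph{bypassed} if its two ends have groups in a common component. It is \emph{missing} if it is not bypassed, and is not a remaining point listed in both its ends. Let $\kappa$ be the number of components that contain a group, $\lambda$ the number of bare points, and $d$ the number of missing edges. Clearly, $H-S$ has at most $\kappa+\lambda$ components.

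\begin{lemma}\label{lem:count}
We have $2\kappa+\lambda\le d+2+\sum_{c\in\cC}\cost(c)$. If equality holds, then every point that is loose in two cells is bare.
\end{lemma}

\begin{proof}
Let $g$ be the total number of groups, and let $\ell$ be the number of pairs $(p,c)$ with $p$ loose in $c$. Let $x_i$ be the number of edges of $T_i$ that are not bypassed. Take as nodes the cells and the $\kappa$ components. Join them by these $x_i$ edges, and by one edge for each group, from its cell to its component. This graph is connected, so $g+x_i\ge|\cC|+\kappa-1$. Adding the two inequalities gives
\[
2\kappa\le x_1+x_2-\ell+2+\sum_c\cost(c).
\]
It remains to show that $x_1+x_2+\lambda\le d+\ell$. A tree edge that is neither bypassed nor missing is loose in at least one of its ends, and in both if it is bare. Any other bare point is loose in at least one cell. This proves the inequality, which is strict if some point is loose in two cells without being bare.
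\end{proof}

Declare some cells \emph{exempt}. In the \emph{standard graph}, two points are adjacent if they are listed in a common cell, and either this cell is exempt or they are not partners in $M$. A matching in this graph gives an assignment of the covered points in which only exempt cells can be bad.

In the standard graph, the remaining points of a cell are of one of three kinds. There may be none; let $e$ be the number of such cells. They may be two partners lying in different components; then we declare both loose. Otherwise they lie in one component, and we make them one group. The costs are $-2$, $0$ and $0$, so
\begin{equation}\label{eq:std}
(\text{number of components of }H-S)\ \le\ \kappa+\lambda\ \le\ d+2-\kappa-2e .
\end{equation}

\begin{lemma}\label{lem:exempt}
Let $X$ be a set of even size whose points lie in cells of $\cC$, and which contains all the edges of $T_1\cup T_2$. For any $c\in\cC$, there is an assignment of $X$ to $\cC$ with no bad cell other than $c$.
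\end{lemma}

\begin{proof}
Take the standard graph on $X$ with $c$ exempt. Then $d\le|S|$. The cell $c$ has a group or no remaining point, so $\kappa+2e\ge1$. By~\eqref{eq:std}, there are at most $|S|+1$ components.
\end{proof}

\subsection{Caps}\label{sec:cap}

A point \emph{sees} a side of a set if the line of this side separates the point from the rest of the set. Let $n\ge5$, and fix a side $uv$ of $P$. Exactly one of the two sides of $P-u$ at $v$ is seen by $u$; denote it by $vw$. Put $R=P\setminus\{u,v\}$.

\begin{lemma}\label{lem:cap}
There are a side $wx$ of $R$ and a set $B$ of two disjoint segments that join $\{u,v\}$ to $\{w,x\}$, each meeting $\conv R$ only in its endpoint.
\end{lemma}

\begin{proof}
Let $ww'$ be the other side of $P-u$ at $w$; it is also a side of $R$. If $u$ sees it, take $x=w'$ and $B=\{vw,ux\}$. Otherwise $uw$ is a side of $P$. In this case let $wx$ be the other side of $R$ at $w$. It is seen by $v$, and we take $B=\{uw,vx\}$.
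\end{proof}

We call $C=\{u,v,w,x\}$ the \emph{cap} of $P$, and $A=\{uv,wx\}$ and $B$ its two \emph{phases}. The phases are disjoint compatible, and they avoid $\conv(P\setminus C)$. Therefore any sequence of matchings of $P\setminus C$ can be carried out in $P$, with the cap switching its phase at each step. A matching of $P$ is \emph{capped} if it contains one of the phases.

\section{Turning an edge}\label{sec:turn}

Let $v$ be a hull vertex of the point set under consideration, and let $vw$ be a side at $v$. Order the other points by angle around $v$, starting with $w$. Let $q$ be the partner of $v$ in $M$.

Rotate the ray $vw$ slightly away from the hull. Some cell $c_0$ contains an initial piece of the new ray. Then \emph{no point in $c_0$ comes after $q$}, since otherwise $c_0$ would contain a triangle whose interior meets $vq$. Thus, matching $v$ inside $c_0$ to a point other than $q$ turns its edge towards $w$.

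\subsection{Almost perfect matchings}

\begin{lemma}\label{lem:expose}
Let $n\ge3$ be odd. Every almost perfect matching of $P$ has a neighbor, and at most $n$ steps lead from it to a matching that exposes any prescribed hull vertex.
\end{lemma}

\begin{proof}
Let $M$ expose $z$, and let $v\neq z$ be a hull vertex of $P$. Take the cells of $M$ and the standard graph on $P$, with no exempt cell. Confine $v$ to $c_0$, and $z$ to some cell containing it. If $z\in S$, then $d\le|S|$, as $z$ is not a tree edge. If $z\notin S$, then $d\le|S|+1$, and $\kappa\ge1$ because $z$ has no partner. In both cases~\eqref{eq:std} gives at most $|S|+2$ components.

So all points but one have an assignment without bad cells. Its realization is a neighbor of $M$ in which $v$ is exposed or has a partner that precedes $q$. We repeat this until $v$ is exposed.
\end{proof}

\subsection{Perfect matchings}

Now let $v$ be a hull vertex and $vw$ a side of $Q$, where $|Q|\ge4$. By Observation~\ref{obs:cells}(4), we may assume that $c_0$ is an end of the edge $v$ of the dual graph. Let $c_1$ be its other end.

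\begin{proposition}\label{prop:turn}
Let $c_2$ be any cell. There are an assignment $\varphi$ of $Q$ with no bad cell other than $c_2$, and an assignment $\psi$ with no bad cell other than $c_1,c_2$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $\psi$ is an assignment of $Q$, it sends $v$ to $c_0$, and $c_0$ is not bad.
\item[(b)] $\psi$ is an assignment of $Q\setminus\{v,w\}$.
\item[(c)] $\psi$ is an assignment of $Q\setminus\{v,y'\}$, where $yy'$ is an edge of $M$ lying in a cell $c^*$. The points sent to $c^*$ by $\psi$ are exactly $w$ and $y$. The points sent to $c^*$ by $\varphi$ are $w$, $y$, possibly $y'$, and at most one more.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (a) and (b), Lemma~\ref{lem:exempt} provides $\varphi$.

If $q=w$, then $v$ and $w$ are the only points of $Q$ in $c_0$. So $c_0$ is a leaf of both trees, with edges $v$ and $w$. Lemma~\ref{lem:exempt}, applied to the other cells and to $c=c_1$, gives (b).

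Let $q\ne w$. Take the standard graph on $Q$ with $c_1,c_2$ exempt and $v$ confined to $c_0$. Delete the edge $vq$ if it is present, add the edge $vw$, and call the result $H$. A perfect matching of $H$ gives (b) if it uses $vw$, and (a) otherwise. So suppose that $H-S$ has at least $|S|+2$ odd components for some $S$.

\smallskip\noindent\textbf{The components.}
Inequality~\eqref{eq:std} still holds; the only difference is that $v,q$ may be a loose pair in $c_0$ even if $c_0$ is exempt. We have $d\le|S|+1$, and the cell $c_1$ shows that $\kappa+2e\ge1$. Hence equality holds throughout. This means that $\kappa=1$ and $e=0$, that $v\notin S$ is a missing edge, that all components are odd, and that every bare point is a component by itself. Let $K$ be the component that contains the groups.

The cell $c_1$ has a group, and $v$ is not bypassed. So $c_0$ has no group, and its remaining points are $v$ and $q$. Thus $v$ is isolated in $H-S$, and $w\in S$. The point $q$ cannot be loose in its other cells, so $q\in K$.

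Consider any other cell without a group. Its remaining points are partners $a,a'$ in different components, so one of them, say $a$, is bare. Then all the cells at $a$ contain $a'$, and there are exactly two such cells by Observation~\ref{obs:cells}(3). The point $a'$ is loose in both. By the equality case of Lemma~\ref{lem:count} it is bare too, so it lies in no further cell. We call $aa'$ a \emph{red edge}, and its two cells a \emph{red pair}. If there are $\rho$ red edges, then $H-S$ has $2\rho+2$ components, so $|S|=2\rho$.

\smallskip\noindent\textbf{The trees.}
Partition the cells into $\rho+2$ parts: the red pairs, $\{c_0\}$, and the set $\cK$ of cells with a group. Put $\cK'=\cK+c_0$, and note that $c_1\in\cK$ and $c_2\in\cK'$. An edge of the dual graph between different parts belongs to $S\cup\{v,q\}$. This set has $2\rho+2$ members, and each tree needs at least $\rho+1$ of them. So each tree has exactly $\rho+1$, it restricts to a spanning tree of every part, and contracting the parts turns it into a tree.

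Both $v$ and $q$ join $c_0$ to $\cK$, so they lie in different trees. Consequently, the trees restrict to spanning trees of $\cK$ with edges in $K-q$, and to spanning trees of $\cK'$ with edges in $K+v$. Contracting $\cK'$ and the red pairs gives two trees $T_1',T_2'$ whose edge sets partition $S$. Say $w\in T_1'$.

\smallskip\noindent\textbf{The assignments.}
Root both trees at $\cK'$, and send each point of $S$ to its end that is farther from the root. Every red pair receives two points. With each of them we send one end of the red edge to the same cell; no bad cell arises. Assign $K+v$ to $\cK'$ by Lemma~\ref{lem:exempt} with $c=c_2$. This defines $\varphi$. Let $c^*=\varphi(w)$, and let $yy'$ be the red edge in $c^*$, with $y$ the end that was sent along with $w$.

For $\psi$ we keep $T_1'$ rooted at $\cK'$, but root $T_2'$ at the red pair of $c^*$. This pair now receives only $w$; we send $y$ along with it and omit $y'$. Every other red pair receives two points and is treated as before. One point $t\in S$ is directed to $\cK'$. If $t$ lies in a cell of $\cK$, assign $K+t$ to $\cK$. Otherwise $t$ lies in $c_0$; then send $t$ and $q$, which are not partners, to $c_0$, and assign $K-q$ to $\cK$. In both cases we use Lemma~\ref{lem:exempt} with $c=c_1$. This gives (c).
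\end{proof}

\begin{corollary}\label{cor:turn}
There is a matching compatible with $M$ which is either
\begin{enumerate}
\item a perfect matching of $Q$ that shares at most one edge with $M$, and in which the partner of $v$ precedes $q$; or
\item a perfect matching of $Q\setminus\{v,w\}$ that shares at most two edges with $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $c_2=c_1$ and realize $\psi$. In case (c), first replace $w$ by $y'$ in $c^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perfect}}

Here a \emph{move} is a passage to a compatible perfect matching with at most two common edges. Let $n\ge8$, and use the notation of Section~\ref{sec:cap}. We first reach a capped matching in $O(n)$ moves.

Apply Corollary~\ref{cor:turn} repeatedly at $u$, turning towards $v$, until $uv$ appears. If the second outcome occurs, we complete it by $uv$. Next, keep $uv$ and apply the corollary in $R$ at $w$, turning towards $x$. The first outcome, together with $uv$, is a move. If $wx$ appears, the matching is capped. If the second outcome occurs before that, we complete it by $B$; this is a move, because the edges of $B$ are new.

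Now repeat the procedure in $P\setminus C$, with the cap switching its phase, and so on until a set $L$ of four or six points is left. The caps and $L$ depend only on $P$. (For $n\in\{4,6\}$ we take $L=P$, and $n=2$ is trivial.) The alternate edges of a simple polygon through $L$ form two disjoint compatible matchings, which we call the phases of $L$. Distinct perfect matchings of $L$ share at most one edge. So by~\cite{houle}, a bounded number of moves brings $L$ into one of its phases. We have used $O(n^2)$ moves.

From now on, a move can switch all the pieces, or all but one cap. One move of the first kind corrects the phase of $L$, if necessary. A move of each kind then corrects any one cap without changing the other pieces. Thus $O(n)$ further moves lead to one fixed matching. \qed

\section{Connectedness}\label{sec:main}

\subsection{The survey of the proof}

Let $n\ge5$ be odd, and let $u,v,w,x$ be as in Section~\ref{sec:cap}. Put $Q=P-u$, and order $Q-v$ by angle around $v$, starting with $w$. Lemma~\ref{lem:expose} gives control over one point, but a cap needs two edges. The following proposition closes this gap: it turns the edge at $v$ and leaves $u$ exposed again at the end.

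\begin{proposition}\label{prop:round}
Let $M$ be a perfect matching of $Q$, regarded as an almost perfect matching of $P$. There is a walk of odd length $O(n^2)$ from $M$ to a matching that either exposes $u$ and gives $v$ an earlier partner, or contains $uv$ and exposes $w$.
\end{proposition}

Its proof occupies Sections~\ref{sec:flip} and~\ref{sec:round}. We first derive the main theorem from it.

\begin{lemma}\label{lem:capped}
From any almost perfect matching of $P$ there are walks of both parities, of length $O(n^3)$, to matchings that contain the phase $B$.
\end{lemma}

\begin{proof}
Expose $u$ by Lemma~\ref{lem:expose}, and apply Proposition~\ref{prop:round} at most $n$ times. We reach $M_0+vw$ or $M_0+uv$, where $M_0$ is a perfect matching of $P\setminus\{u,v,w\}$.

These two matchings have a common neighbor. Indeed, $M_0$ is an almost perfect matching of $P\setminus\{u,w\}$, so it has a neighbor $N$ on this set. Since $uw$ meets $\conv Q$ only in $w$, and $uv$ and $vw$ are sides of $P$ and $Q$, the matching $N+uw$ is adjacent to both. So we may assume that we have reached $M_0+vw$.

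No point precedes $w$. Hence one more application of Proposition~\ref{prop:round}, followed by the two steps just described, leads to a matching of the same form by a walk of odd length. So a matching $M_0+vw$ can be reached with either parity.

Finally, let $N'$ be a neighbor of $M_0$ on $R=P\setminus\{u,v\}$. Then $N'+uv$ is adjacent to $M_0+vw$. By Lemma~\ref{lem:cap}, it is also adjacent to the matching obtained from $M_0$ by deleting the edge at $x$ and adding $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $n=2m+1$. We show that any two almost perfect matchings are joined by walks of both parities of length $O(n^4)$. For $n=3$ the graph is a triangle, and for $n=1$ we regard the empty matching as its own neighbor.

For $n\ge5$, Lemma~\ref{lem:capped} takes the two matchings to $B\cup L$ and $B\cup L'$, with any prescribed parity of the total length. Here $L$ and $L'$ are almost perfect matchings of $P\setminus C$. By induction they are joined by a walk of even length. During this walk the cap switches its phase at each step, and so ends in phase $B$. Thus passing from $n-4$ to $n$ adds $O(n^3)$ steps.

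Now let $n>2m+1$. Rotate $P$ so that no two points have the same abscissa, and let $P_0$ consist of the $2m+1$ leftmost points. Suppose that a matching with $m$ edges covers a point outside $P_0$. Then it exposes some $z\in P_0$. Apply Lemma~\ref{lem:expose} to the covered points together with $z$, and expose the rightmost of them. This takes $O(m)$ steps and reduces the number of covered points outside $P_0$. So $O(m^2)$ steps lead to an almost perfect matching of $P_0$, and the first case applies.
\end{proof}

\subsection{Flips with a common neighbor}\label{sec:flip}

For the rest of this section, fix $M$ as in Proposition~\ref{prop:round}, and fix its cells. Let $q,c_0,c_1$ be as in Section~\ref{sec:turn}. Let $c_2$ be a cell that contains $u$, and confine $u$ to it. By Observation~\ref{obs:cells}(2), and since $u$ is a hull vertex, the points listed in a cell $c$ are the vertices of a convex polygon $\Pi_c$.

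Let an almost perfect matching $N$ expose $r$, and suppose that $rp$ crosses no edge of $N$. To \emph{flip $r$ to $p$} is to add $rp$ and delete the edge of $N$ at $p$.

\begin{proposition}\label{prop:flip}
Let $N'$ be obtained from $N$ by a flip, and put $W=N\cup N'$. Assume that:
\begin{enumerate}
\item[(i)] the only edge of $W$ at $u$ is $uv$, and every other edge of $W$ lies in a cell;
\item[(ii)] every edge of $M\cap N\cap N'$ lies in a cell $c\in\{c_1,c_2\}$ such that no edge of $W$ is a diagonal of~$\Pi_c$.
\end{enumerate}
Then $N$ and $N'$ have a common neighbor.
\end{proposition}

\begin{proof}
The graph $W$ is non-crossing and covers $P$. Its components are single edges and one path $aba'$.

\smallskip\noindent\textbf{The auxiliary graph.}
Cut every $\Pi_c$ into \emph{pieces} along those of its diagonals that belong to $W$. At most one cell lists all of $a,b,a'$. If there is one, denote it by $c_\triangle$. Exactly one of its pieces contains all three points; we call it the \emph{middle piece}, and remove $b$ from it. Now the edges of $W$ spanned by any piece are pairwise disjoint sides of that piece.

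Let $H$ be the graph on $P$ in which two points are adjacent if they belong to a common piece and are not joined in $W$. Suppose that $H$ has a matching that misses only one vertex. Allot each of its edges to a piece, and apply Lemma~\ref{lem:convex} in every piece. By (i) and Observation~\ref{obs:cells}(1), the result is an almost perfect matching that neither crosses $W$ nor shares an edge with it. So it suffices to show that $H-S$ has at most $|S|+2$ components for every $S\subseteq P$.

\smallskip\noindent\textbf{The groups.}
Cut each $\Pi_c$ into \emph{regions}, using only those diagonals in $W$ that have both ends in $S$. Set aside, for the moment, the region containing the middle piece if $b\notin S$. We claim that the remaining points of any other region lie in one component, or are just the two ends of an edge of $W$.

Indeed, this is true for a single piece, and adjacent pieces of a region share a remaining point. A piece whose remaining points are just the ends of an edge of $W$ can be adjacent to another piece of the region only across this edge, and then that piece contains both points. The claim follows. In the second alternative we declare the two points loose; otherwise the remaining points, if any, form one group. Thus a cell with $j$ cuts has cost at most $2j$.

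The region that was set aside is divided by $ab$ and $a'b$ into a middle part and two outer parts, which may be just these segments. The claim holds for each part, with $b$ removed from the middle one. We treat the middle part as a region. All the other remaining points lie in the component of $b$, and we make them, together with $b$, one more group. This adds $2$ to the cost, and none of $a,b,a'$ is bare.

\smallskip\noindent\textbf{The count.}
Let $\beta=1$ if $u\in S$, and $\beta=0$ otherwise; define $\gamma$ in the same way for $v$. We have $d\le|S|-\beta$. By Lemma~\ref{lem:count},
\[
2(\kappa+\lambda)\le 2|S|+2+\Lambda,\qquad\text{where}\quad
\Lambda=\sum_c\cost(c)+\lambda-|S|-\beta .
\]
So it suffices to prove that $\Lambda\le3$. We give each component of $W$ a \emph{weight}, the sum of:
\begin{itemize}
\item $+2$ for each of its edges that is a diagonal of some $\Pi_c$ and has both ends in $S$;
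\item $+1$ for each of its bare points;
\item $-1$ for each of its points in $S-u$, and $-2$ for $u$ if $u\in S$;
\item $+2$ if it is the path, $b\notin S$, and $c_\triangle$ exists.
\end{itemize}
By Observation~\ref{obs:cells}(3), an edge is a diagonal in at most one cell. Hence $\Lambda$ is at most the total weight.

Let $p\notin\{u,b\}$ be bare, and let $pp'$ be its edge in $W$. Then $p'$ is a remaining point listed in all the cells at $p$. So $p'\ne u$, and $pp'\in M$ by Observation~\ref{obs:cells}(3).

Consequently, a single edge other than $uv$ has positive weight only if it belongs to $M$ and has a bare end. Its weight is then at most $2$. By (ii), it is a loose pair in $c_1$ or $c_2$, and that cell has only one region. If the cell is $c_2$, this forces $u\in S$. If it is $c_1\ne c_2$, it forces $v\in S$; note that $v$ can have been removed from a piece only in $c_2$. Each of the two cells accounts for at most one such edge. So \emph{the single edges other than $uv$ have total weight at most $2\beta+2\gamma$}.

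\smallskip\noindent\textbf{Case 1: $uv$ is a single edge.}
It is not a diagonal, $v$ is not bare, and $u$ can be bare only if $\beta=\gamma=0$. So its weight is at most $1$ if $\beta=\gamma=0$, and is $-2\beta-\gamma$ otherwise. Thus all the single edges together weigh at most $1$.

The path weighs at most $2$. If $b\in S$, it has no bare point and weighs at most $-1+1+1$. If $b\notin S$ and $c_\triangle$ exists, it has no bare point and weighs at most $2$. In the last case only bare points contribute positively, and $a,a'$ are not both bare, since $ab$ and $a'b$ are not both in $M$. Hence $\Lambda\le3$.

\smallskip\noindent\textbf{Case 2: the path is $uva'$.}
If $v\in S$, the path has no bare point and weighs at most $-1+1-2\beta$, so $\Lambda\le2$. If $v\notin S$ and $u\in S$, the path weighs at most $2-2$, and again $\Lambda\le2$. If $u,v\notin S$, the path weighs at most $3$ and the single edges weigh at most $0$.
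\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}\label{sec:round}

We need a lemma on flips inside one cell.

\begin{lemma}\label{lem:inside}
Let $X$ be a set in convex position of odd size at least $5$, and let $F$ be a set of pairwise disjoint sides of $X$. Starting from any almost perfect matching of $X$ that avoids $F$, any point $z\in X$ can be exposed by $O(|X|)$ flips that avoid $F$.
\end{lemma}

\begin{proof}
Let $r\ne z$ be exposed. The matching contains two sides of $X-r$, and one of them, $ab$, misses $z$. If $ab$ is not a side of $X$, then $r$ lies between $a$ and $b$. One of $ra,rb$ is not in $F$, and we flip it in. So, renaming points, we may assume that the matching contains a side $ab$ of $X$ that misses $z$. If $|X|\ge7$, apply induction to $X\setminus\{a,b\}$.

Let $|X|=5$, with cyclic order $a,b,p_1,p_2,p_3$, and let $z'$ be the partner of $z$. If $rz'\notin F$, flip $r$ to $z'$. Otherwise, by symmetry, $\{r,z'\}=\{p_1,p_2\}$ and $z=p_3$. If $r=p_2$, flip it to $p_3$. Now $p_1$ is exposed, and the edges are $ab$ and $p_2p_3$. Flip $p_1$ to $b$, and then $a$ to $p_2$. None of the new edges is in $F$, because $p_1p_2\in F$.
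\end{proof}

Take $\varphi$ and $\psi$ from Proposition~\ref{prop:turn}, and let $N_0$ be a realization of $\varphi$.

\smallskip\noindent\textbf{From $M$ to $N_0$.}
If $\varphi$ has no bad cell, then $N_0$ is a neighbor of $M$. Otherwise their only common edge $pp'$ is the only edge of $N_0$ assigned to $c_2$. Since $up$ and $up'$ lie in $c_2$, the sequence
\[
M,\qquad N_0-pp'+up,\qquad M-pp'+up',\qquad N_0
\]
is a walk. In both cases the length is odd. We now perform $O(n^2)$ flips, each of which will be replaced by two steps by Proposition~\ref{prop:flip}.

\smallskip\noindent\textbf{States.}
A \emph{state} is an almost perfect matching that consists of $uv$ and a realization of an assignment with no bad cell other than $c_1,c_2$. Flipping $u$ to $v$ in $N_0$ gives a state. We move on from state to state, by flips in which the unchanged edges keep their cells. In case (a), the last flip removes $uv$ and produces a realization of an assignment of $Q$, again with no bad cell other than $c_1,c_2$.

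All these flips satisfy (i). They also satisfy (ii). Indeed, an unchanged edge of $M$ is the only edge assigned to its cell $c\in\{c_1,c_2\}$, before and after the flip. Any other edge of $W$ spanned by $\Pi_c$ is $uv$ or lies in a second cell, so it is not a diagonal.

\smallskip\noindent\textbf{Moving towards $\psi$.}
Let $r$ be the exposed point of the current state. If $\psi$ omits $r$, we stop. Otherwise let $c=\psi(r)$. Let $X$ consist of $r$ and the points currently assigned to $c$, and let $J$ be the set that $\psi$ sends to $c$. The set $X$ is odd and $J$ is even, so their symmetric difference $X\triangle J$ is non-empty. It does not contain $r$.

Call a set \emph{forbidden} if it consists of the ends of an edge of $M$, and either $c\notin\{c_1,c_2\}$ or this edge is $vq$. The set $J$ is not forbidden. We can choose $z\in X\triangle J$ so that $X\triangle\{z\}$ is not forbidden either. Indeed, suppose that a first choice gives a forbidden pair $\{r,p\}$. Then $J$ has a point $z'\notin\{r,p\}$, and $z'\notin X$. The set $X+z'$ has four points or equals $\{r,z'\}$, so it is not forbidden.

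\emph{If $z\in X$}, we expose $z$ by flips inside $X$. For $|X|=3$ this is one flip. For $|X|\ge5$ we use Lemma~\ref{lem:inside}, with the edges of $M$ as $F$. Now $c$ receives $X-z$.

\emph{If $z\notin X$}, we bring $z$ into $c$. For $X=\{r\}$, flip $r$ to $z$. For $|X|\ge3$, let $s_1,s_2$ be the two points next to $z$ in the cyclic order of $X+z$. For at least one $s\in\{s_1,s_2\}$, the segment $sz$ is not in $M$ and the set $X-s$ is not a pair of partners in $M$; otherwise two edges of $M$ would share a point. Expose $s$ by flips inside $X$, as above, and flip $s$ to $z$. Now $c$ receives $X+z$, and the former partner of $z$ is exposed. If $z=v$, this partner is $u$, and we stop.

In each such round, $r$ arrives in its $\psi$-cell. If $z\in X$, no point leaves its $\psi$-cell. If $z\notin X$, then $z$ arrives in its $\psi$-cell too, and at most one point, its former partner, leaves. Hence we stop after at most $n$ rounds of $O(n)$ flips each. Throughout, every assigned point is in its $\varphi$-cell or its $\psi$-cell.

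\smallskip\noindent\textbf{The end of the walk.}
In case (a), $\psi$ omits no point of $Q$, so we stop with $u$ exposed. The point $v$ is then matched inside $c_0$ to a point other than $q$, which precedes $q$.

In case (b), we stop in a state that exposes $w$, as required.

In case (c), we stop in a state that exposes $y'$. The cell $c^*$ receives $w$, $y$ and at most one more point. By parity it receives exactly $w$ and $y$, so $wy$ is an edge. We flip $y'$ to $y$. The new edge belongs to $M$ and lies in $c^*$, so it crosses nothing and is not a diagonal. Thus (i) and (ii) hold for this flip as well. The resulting matching contains $uv$ and exposes $w$. \qed

\section{Concluding remarks and open problems}\label{sec:conc}

Theorem~\ref{thm:main} settles the connectedness of $\dcm_m(P)$ for every point set and every $m<n/2$. For $m=n/2$ the graph can be disconnected, and Theorem~\ref{thm:perfect} shows that two common edges per step always repair this. We do not determine for which point sets the graph of perfect matchings itself is connected. We close with three questions.

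\begin{enumerate}
\item \textbf{Many interior points.} It is suggested in~\cite{aam} that the graph of perfect matchings is connected when enough of the points lie inside the convex hull. Isolated matchings with an odd number of edges exist far from convex position~\cite{compatible}, so the natural case is that of an even number of edges. It remains open. Our proof of Proposition~\ref{prop:round} needs an exposed point in all its intermediate matchings.

\item \textbf{One common edge.} By~\cite{aam}, the number two in Theorem~\ref{thm:perfect} cannot be replaced by zero. Can it be replaced by one?

\item \textbf{Diameter.} Without disjointness, logarithmically many steps connect any two perfect matchings~\cite{compatible}. Does $\dcm_m(P)$ have polylogarithmic diameter for $m<n/2$?
\end{enumerate}

\end{document}
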